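\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Strict comparison from independent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced $C^*$-algebra of a countable group $\Gamma$ is selfless, and hence has strict comparison, as soon as $\Gamma$ has enough independent quotients. It suffices that every finite subset of $\Gamma$ embeds in the first factor of a quotient $G\times H$, where $G$ is $C^*$-simple and some subquotient of $H$ is a product of two nonamenable groups. The conclusion survives twisting by any $2$-cocycle. This contains the case of finitely generated acylindrically hyperbolic groups with trivial finite radical. It also covers every countable dense subgroup of an infinite product of nontrivial $C^*$-simple groups. The main tool is a construction of lossless expanders inside an arbitrary nonamenable group.
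\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strict comparison}
Let $A$ be a unital $C^*$-algebra with a faithful trace $\tau$. For positive $a,b\in A\otimes\mathbb K$, write $a\precsim b$ if $a$ is a norm limit of elements $v^*bv$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. One says that $A$ has \emph{strict comparison} by $\tau$ if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$. This is the $C^*$-analogue of the comparison of projections in a II$_1$ factor.

Following Robert \cite{Ro1}, $(A,\tau)$ is \emph{selfless} if, for some $(B,\kappa)$ with $B\ne\mathbb C$, the diagonal embedding of $A$ in an ultrapower $A^\cU$ extends to a state preserving embedding of the reduced free product $(A,\tau)*(B,\kappa)$. A selfless $(A,\tau)$ is simple, has stable rank one, has $\tau$ as its only quasitrace, and has strict comparison \cite[Theorem 3.1]{Ro1}; see \cite{Ro2} for a converse.

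\subsection{Context and main results}
Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKEP} proved that $C^*_r(\Gamma)$ is selfless when $\Gamma$ is finitely generated and acylindrically hyperbolic, with trivial finite radical and the rapid decay property. Ozawa \cite{Oz} removed rapid decay by introducing a ping-pong property called PHP. Selflessness is now also known for $C^*$-simple linear groups \cite{Vi}, $C^*$-simple groups with a faithful extreme boundary \cite{Ar}, certain free Burnside and lacunary hyperbolic groups \cite{Ca,AF}, and products of a PHP group with a $C^*$-simple group \cite{GJKPR}. Twisted algebras are treated in \cite{RTV,FKOP}.

Our hypothesis is of a different kind: it concerns only the quotients of $\Gamma$, and these are not assumed to be selfless. Call a group \emph{wide} if one of its subgroups surjects onto a direct product of two nonamenable groups. For instance, every group containing $\bF_2$ is wide.

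\begin{introthm}\label{mainA}
Let $\Gamma$ be a nontrivial countable group. Suppose that for every finite set $F\subset\Gamma\setminus\{e\}$ there is a surjective homomorphism
\[
(\pi,\pi'):\Gamma\to G\times H
\]
such that $G$ is $C^*$-simple, $H$ is wide, and $e\notin\pi(F)$. Then $C^*_r(\Gamma,\sigma)$ is selfless for every $2$-cocycle $\sigma:\Gamma\times\Gamma\to\mathbb T$. In particular it has strict comparison and stable rank one.
\end{introthm}

Every finitely generated acylindrically hyperbolic group with trivial finite radical satisfies this hypothesis (Proposition \ref{AH}). So Theorem \ref{mainA} contains the main theorem of \cite{AGKEP}. The groups in the next result come with no geometry at all. Recall that an infinite group is \emph{just infinite} if all its proper quotients are finite.

\begin{introthm}\label{mainB}
The conclusion of Theorem \ref{mainA} holds for a nontrivial countable group $\Gamma$ in each of the following cases.
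\begin{enumerate}
\item $\Gamma$ is dense in $\prod_{n\in\mathbb N}G_n$, where the $G_n$ are arbitrary nontrivial $C^*$-simple groups with the discrete topology.
\item Every $a\ne e$ lies outside infinitely many normal subgroups $M$ for which $\Gamma/M$ is nonamenable and just infinite.
\item $\Gamma$ is the quotient of a relatively free group of countably infinite rank, in any variety of groups, by its amenable radical.
\end{enumerate}
\end{introthm}

No uniformity in $n$ is required in (1), and $\Gamma$ need not meet any of the factors. For a finitely generated example, take pairwise nonisomorphic $d$-generated groups $G_n$ which are simple and $C^*$-simple, and let $\Gamma$ be generated by the $d$ sequences of generators. In (2) and (3), even the simplicity of $C^*_r(\Gamma)$ is part of the conclusion.

The statement one would most like is that every nontrivial $C^*$-simple group has a selfless reduced $C^*$-algebra \cite[Problem XCI]{STW}. We neither prove nor disprove it, and our theorems say nothing about simple groups. We also do not know whether ``wide'' can be weakened to ``nonamenable'' in Theorem \ref{mainA}.

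\subsection{Applications to classification and Cuntz semigroup theory}
The consequences drawn in \cite[Section 1.3]{AGKEP} follow from simplicity, stable rank one, strict comparison and uniqueness of the quasitrace. They therefore hold for each algebra $A=C^*_r(\Gamma,\sigma)$ above. The Jiang--Su algebra embeds unitally in $A$, uniquely up to approximate unitary equivalence, and $\mathrm{Cu}(A)=V(A)\sqcup(0,\infty]$.

\subsection{Comments to the reader}
A quotient map with nonamenable kernel does not extend to the reduced $C^*$-algebras. We therefore need a witness of selflessness which can be lifted. Ours is a finite family of group elements that expands almost like a free basis. This is expressed by norm bounds on matrices with nonnegative entries, and such bounds survive both lifting and twisting. The passage from such a family to selflessness, through an approximate creation operator, is Ozawa's method \cite{Oz}.

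Boundary theory provides families in $G$ which push most of the mass into a small open set, but gives no control on their expansion. Two independent nonamenable factors repair this. The first gives optimal expansion in $\ell^p$ for $p<2$. A sparse random pairing with the second reaches $p=2$. The $\ell^p$ construction adapts ideas from the zig-zag product \cite{RVW}, the lossless expanders of \cite{CRVW}, and the amplification of spectral gap in \cite{TS,JMRW}.

\subsection*{Concerning the organization}
The families are built in Subsection \ref{families} and used in Subsection \ref{selfless}. Appendix \ref{app} contains the $\ell^p$ construction and can be read independently.

\section{Notation}

We write $\|\cdot\|_p$ for the norm of $\ell^p$ and for the operator norm on $\ell^p$, and $p'$ for the conjugate exponent. The left regular representation is $\lambda$. For a normalized $2$-cocycle $\sigma$, the algebra $C^*_r(\Gamma,\sigma)$ is generated by the unitaries $\lambda_\sigma(g)\delta_x=\sigma(g,x)\delta_{gx}$, and its trace $\tau$ is the vector state of $\delta_e$.

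A \emph{family} in a group $P$ is a finite tuple $t=(t_i)_{i\in I}$, with repetitions allowed. Its inverse is $t^{-1}=(t_i^{-1})_{i\in I}$. An \emph{edge} of $t$ is a pair $(i,x)\in I\times P$; it has label $i$, tail $x$ and head $t_ix$. Reversing an edge of $t$ gives an edge of $t^{-1}$. For a set $E$ of edges, $E^c$ is its complement, and $\outd(E)$ and $\ind(E)$ are the largest numbers of edges of $E$ with a common tail and a common head, respectively. Let $E_i$ send $\delta_x$ to $\delta_{t_ix}$ if $(i,x)\in E$, and to $0$ otherwise. Put
\[
[E]=\sum_iE_i,\qquad \Col(E)=\sum_{i\ne j}E_i^*E_j,\qquad [t]=\sum_i\lambda(t_i).
\]
Thus $\Col(E)$ counts collisions, that is, pairs of distinct edges with the same head. We have
\[
\Big\|\sum_iE_i^*E_i\Big\|_2=\|[E]\|_1=\outd(E),\qquad \Big\|\sum_iE_iE_i^*\Big\|_2=\|[E]\|_\infty=\ind(E),
\]
and hence $\|[E]\|_2^2\le\outd(E)\ind(E)$. We use freely the Riesz--Thorin theorem, Hall's marriage theorem for locally finite graphs, and the fact that the norms of a nonnegative matrix increase with its entries.

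A compact $G$-space $X$ is a \emph{boundary} if the orbit closure of every probability measure on $X$ contains all point masses. A boundary with more than one point has no isolated points. A $G$-boundary is a boundary for every finite index subgroup of $G$, and a product of $G_i$-boundaries is a boundary for the product of the $G_i$; see \cite{Gl}. The kernel of the action of $G$ on its Furstenberg boundary $\partial_FG$ is the amenable radical \cite{Fu}. This action is free if and only if $G$ is $C^*$-simple \cite{KK,BKKO}.

\section{Proof of main results}

\subsection{Two properties of finite families}

\begin{defn}
Let $t=(t_i)_{i\in I}$ be a family in $P$ and let $\ee>0$.
\begin{enumerate}
\item We call $t$ \emph{$\ee$-free} if its edges can be partitioned into sets $E^+,E^-,E^0$ such that $\|[E^0]\|_2^2\le\ee|I|$, and
\[
\outd(E^c)\le\ee|I|,\qquad\|\Col(E)\|_2\le\ee|I|
\]
hold both for $E=E^+$ and for the reversal $E$ of $E^-$.
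\item Suppose $P$ acts on $X$ and $U,V\subset X$. We call $t$ \emph{$(U,V,\ee)$-contracting} if, for every $z\in X$, each of the sets $\{i:t_iz\notin U\}$ and $\{i:t_i^{-1}z\notin V\}$ has at most $\ee|I|$ elements.
\end{enumerate}
\end{defn}

For example, a basis of $\bF_n$ is $\frac1n$-free: let $E^+$ consist of the edges pointing away from $e$, and $E^-$ of the others. Contracting families come from the following standard form of Powers averaging, compare \cite{Ha}.

\begin{lem}\label{powers}
Let $X$ be a $G$-boundary, $U\subset X$ a nonempty open set, and $\delta>0$. There are $g_1,\dots,g_n\in G$ such that $|\{\alpha:g_\alpha z\notin U\}|\le\delta n$ for all $z\in X$.
\end{lem}

\begin{proof}
Take $f\in C(X)$ with $0\le f\le1_U$ and $\max f=1$. For every probability measure $\nu$ we have $\sup_g\int f(gz)\,d\nu(z)=1$. By the minimax theorem, some convex combination of the functions $z\mapsto f(gz)$ exceeds $1-\delta$ everywhere. Take its weights rational and repeat the elements accordingly.
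\end{proof}

\subsection{Free contracting families in products}\label{families}

The goal of this subsection is to obtain both properties at once. Throughout, $X$ is a $G$-boundary with more than one point, $U,V\subset X$ are nonempty open sets, and $H_1,H_2$ are nonamenable groups. Products act on $X$ through their factor $G$.

\begin{thm}\label{core}
For every $\ee>0$, the group $G\times H_1\times H_2$ contains a family which is $\ee$-free and $(U,V,\ee)$-contracting.
\end{thm}

Fix $p=201/101$, so that $p<2$ and $p'/p=1.01$. Say that $t=(t_i)_{i\in I}$ is \emph{$K$-expanding} if $\|[t]\|_p$ and $\|[t^{-1}]\|_p$ are at most $K|I|^{1/p}$. Since $\|[t^{-1}]\|_p=\|[t]\|_{p'}$, interpolation then gives
\begin{equation}\label{two-norm}
\|[t]\|_2^2\le K^2|I|^{1.005}.
\end{equation}
Proposition \ref{chain} provides families with almost optimal $\ell^p$ bounds, provided that the heads are also marked with one of $k$ colors. Our first step records the colors in the boundary.

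\begin{lem}\label{twofactors}
Let $0<\delta<1$. For all large $m$, there is a $2$-expanding, $(U,V,\delta)$-contracting family $s=(s_i)_{i\in I}$ in $G\times H_1$ with $\log_2|I|=m^2+O(m)$, which has disjoint sets of edges $E^+,E^-$ satisfying
\[
\ind(E^+)\le1,\quad\outd(E^-)\le1,\quad\outd((E^+)^c)\le\delta|I|,\quad\ind((E^-)^c)\le\delta|I|.
\]
\end{lem}

\begin{proof}
Fix $p_1\in(p,2)$, and $\eta\in(0,\frac12)$ with $(1+2\eta)^{-p'}\ge1-\delta/2$. Apply Proposition \ref{chain} to $H_1$, $p_1$ and $\eta$. This gives $k$ and, for each large $m$, a family $(t_i)_{i\in I}$ with colorings $\chi^\pm$. Put $q=|I|$. Define $\vartheta\in(0,1)$ by $1/p=\vartheta+(1-\vartheta)/p_1$, and choose $0<\delta'\le\delta/2$ with $(2\delta')^\vartheta(2k)^{1-\vartheta}\le\eta$.

Choose pairwise disjoint nonempty open sets $U_1^+,\dots,U_k^+\subset U$, and likewise $U_1^-,\dots,U_k^-\subset V$. Lemma \ref{powers} gives elements $(g^\pm_{c,\alpha})_{\alpha\le n}$ for $U_c^\pm$ and $\delta'$. After repeating elements, $n$ is the same for all these sets, and it is independent of $m$. Assign to each $i$ a pair $(\alpha^+(i),\alpha^-(i))\in\{1,\dots,n\}^2$ so that, on each fiber of $(\chi^+,\chi^-)$, all pairs occur equally often up to an error of one. Set
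\[
s_i=\Big(g^+_{\chi^+(i),\alpha^+(i)}\big(g^-_{\chi^-(i),\alpha^-(i)}\big)^{-1},\ t_i\Big).
\]
For each $z\in X$, both signs and large $m$, we have
\begin{equation}\label{wrong}
|\{i:s_i^{\pm1}z\notin U^\pm_{\chi^\pm(i)}\}|\le\delta'q+k^2n^2\le2\delta'q.
\end{equation}
In particular, $s$ is $(U,V,\delta)$-contracting.

For $f\ge0$ on $G\times H_1$, apply Proposition \ref{chain} to $h\mapsto\|f(\cdot,h)\|_{p_1}$. By the triangle inequality,
\begin{equation}\label{colored}
\sum_c\Big\|\sum_{\chi^+(i)=c}\lambda(s_i)f\Big\|_{p_1}^{p_1}\le(1+\eta)^{p_1}q\,\|f\|_{p_1}^{p_1}.
\end{equation}
Fix $z_0\in X$. Call the edge $(i,x)$ good if $s_ixz_0\in U^+_{\chi^+(i)}$, and bad otherwise. Good edges of different colors have different heads. So by \eqref{colored} the matrix of good edges has norm at most $(1+\eta)q^{1/p_1}$ on $\ell^{p_1}$, and it has norm at most $q$ on $\ell^1$. The matrix of bad edges has norm at most $2kq^{1/p_1}$ on $\ell^{p_1}$ by \eqref{colored}, and at most $2\delta'q$ on $\ell^1$ by \eqref{wrong}. Interpolating for each of the two matrices gives
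\[
\|[s]\|_p\le(1+2\eta)q^{1/p}.
\]
The same argument applies to $s^{-1}$, so $s$ is $2$-expanding.

Let $Y$ be a finite set of vertices, and let $Z$ be the set of heads of the edges with tail in $Y$. Then
\[
q|Y|=\langle[s]1_Y,1_Z\rangle\le(1+2\eta)q^{1/p}|Y|^{1/p}|Z|^{1/p'},
\]
so $|Z|\ge(1-\delta/2)q|Y|$. Hall's theorem yields a set $E^+$ with $\ind(E^+)\le1$ which contains $\lfloor(1-\delta/2)q\rfloor$ edges at every tail. Obtain $E^-$ in the same way from $s^{-1}$. Their intersection has at most one edge at each tail and at each head. Remove it from both sets.
\end{proof}

The remaining edges are few at each vertex, but their matrix need not be small on $\ell^2$. To deal with them we sort edges by their degrees.

\begin{lem}\label{classes}
Let $t=(t_i)_{i\in I}$ be $K$-expanding, and suppose $2^n\le|I|\le4^n$. Its edges can be partitioned into \emph{forward} and \emph{backward} classes, one of each kind for each order $j=0,\dots,n$, with the following property. The forward class $E$ of order $j$ satisfies
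\[
\outd(E)\le C|I|2^{-j},\qquad\ind(E)\le C2^{1.01j},
\]
and the backward class of order $j$ satisfies the same bounds with $\outd$ and $\ind$ exchanged. Here $C$ depends only on $K$.
\end{lem}

\begin{proof}
For $1\le j\le n$, put $d=|I|2^{-j}$ and $d'=K^{p'}2^{1.01j}$. The number of edges from a finite set $Y$ to a finite set $Z$ is at most
\[
K|I|^{1/p}|Y|^{1/p}|Z|^{1/p'}=(d|Y|)^{1/p}(d'|Z|)^{1/p'}\le d|Y|+d'|Z|.
\]
By Hall's theorem, each edge can be assigned to its tail or to its head so that no tail receives more than $\lceil d\rceil$ edges and no head more than $\lceil d'\rceil$. Let $O_j$ be the set of edges assigned to their tails. For $0\le j<n$, the forward class of order $j$ is $(O_1\cap\dots\cap O_j)\setminus O_{j+1}$. Divide the remaining edges into backward classes of order less than $n$ by the same procedure for $t^{-1}$. The edges still left have $\outd$ and $\ind$ at most $2|I|2^{-n}\le2^{n+1}$, and they form the forward class of order $n$. The backward class of order $n$ is empty.
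\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Proposition \ref{chain}, applied to $H_2$, $p$ and $\eta=1$, gives a constant $K\ge2$ and, for each large $m$, a $K$-expanding family $t=(t_b)_{b\in J}$ in $H_2$ with $\log_2|J|=m^2+O(m)$. Below, $C$ denotes constants depending only on $K$. Let $\delta>0$, to be fixed later, and let $s=(s_a)_{a\in I}$ be given by Lemma \ref{twofactors} for the same $m$. Put
\[
q=\max(|I|,|J|),\qquad\rho=q^{-1/2},\qquad N=\rho|I||J|.
\]
We take $m$ large throughout, so that $|I|,|J|=q^{1+o(1)}$ and $N=q^{1.5+o(1)}$.

\smallskip
\emph{Step 1: a sparse pairing.} There is a bipartite graph $\cC\subset I\times J$ with the following properties.
\begin{enumerate}
\item[(a)] Vertices of $I$ have degree $(1+o(1))\rho|J|$, and vertices of $J$ have degree $(1+o(1))\rho|I|$. Two distinct vertices have at most $q^{0.01}$ common neighbors.
\item[(b)] For all $Y\subset I$ and $Z\subset J$,
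\[
|\cC\cap(Y\times Z)|\le20\big(\rho|Y||Z|+\max(|Y|,|Z|)^{1.01}\big).
\]
\end{enumerate}
Indeed, include each pair independently with probability $\rho$. Property (a) holds with probability tending to one, by Chernoff's bounds. For (b), there are at most $q^{3u}$ pairs $(Y,Z)$ with $\max(|Y|,|Z|)=u\ge1$. If $T$ is the right side of (b), a given pair fails with probability at most $(e\rho|Y||Z|/T)^T$. For $u\le q^{1/4}$ this is at most $(q^{-1/4})^{20u}$. For $u>q^{1/4}$ it is at most $\exp(-u^{1.01})\le q^{-5u}$. A union bound gives (b).

Our family is $(s_a,t_b)_{(a,b)\in\cC}$. By (a), it has $(1+o(1))N$ members and is $(U,V,2\delta)$-contracting. For sets $E$ and $F$ of edges of $s$ and $t$, let $E\boxtimes F$ be the set of edges of the new family which project into $E$ and $F$.

\smallskip
\emph{Step 2: two estimates.} Write $[E\boxtimes F]=\sum_aE_a\otimes W_a$, where $W_a=\sum_{b:(a,b)\in\cC}F_b$. By the Cauchy--Schwarz inequality for operators, (a) and \eqref{two-norm},
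\[
\|[E\boxtimes F]\|_2^2\le\ind(E)\Big\|\sum_aW_a^*W_a\Big\|_2\le\ind(E)\big(2\rho|I|\outd(F)+q^{0.01}\|[t]\|_2^2\big).
\]
Hence
\begin{equation}\label{CS}
\|[E\boxtimes F]\|_2^2\le N\ind(E)\Big(\frac{2\outd(F)}{|J|}+q^{-0.48}\Big).
\end{equation}
This remains true after exchanging the two factors, after reversing all edges, or after doing both. The second estimate is
\begin{equation}\label{schur}
\|[E\boxtimes F]\|_2^2\le\outd(E\boxtimes F)\ind(E\boxtimes F).
\end{equation}
Here $\outd(E\boxtimes F)$ is bounded by (b) with $|Y|\le\outd(E)$ and $|Z|\le\outd(F)$, and similarly for $\ind$.

\smallskip
\emph{Step 3: products of classes.} Apply Lemma \ref{classes} to $s$ and $t$ with $n=\lceil\frac12\log_2q\rceil$. Let $E$ be contained in a class of order $j$ for $s$, and let $F$ be a class of order $l$ for $t$. We claim that
\begin{equation}\label{pairs}
\|[E\boxtimes F]\|_2^2\le
\begin{cases}
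CN2^{-0.4\max(j,l)}&\text{if the classes have the same direction,}\\
Nq^{-0.07}&\text{otherwise.}
\end{cases}
\end{equation}

In the first case we may assume by symmetry that both classes are forward and $j\le l$. Note that $\rho2^l\le2$, so $q^{-0.48}\le2\cdot2^{-0.96l}$. If $j\le l/2$, then \eqref{CS} gives the bound $CN2^{0.505l-0.96l}$. If $j>l/2$, then (b) gives
\begin{align*}
\outd(E\boxtimes F)&\le C(N2^{-j-l}+q^{1.01}2^{-j})\le CN2^{-j-0.96l},\\
\ind(E\boxtimes F)&\le C(\rho2^{2.02l}+2^{1.03l})\le C2^{1.03l},
\end{align*}
and \eqref{schur} gives the bound $CN2^{-0.43l}$.

In the second case we may assume that $E$ is forward and $F$ is backward. Then $\ind(E)/|I|$ and $\outd(F)/|J|$ are at most $q^{-0.48}$. If $2^j\le q^{0.4}$, then \eqref{CS} gives the bound $CNq^{0.404-0.48}$. If $2^l\le q^{0.4}$, we get the same bound by exchanging the factors and reversing the edges. Otherwise $\outd$ and $\ind$ of both $E$ and $F$ are at most $Cq^{0.6}$, and (b) and \eqref{schur} give the bound $Cq^{1.4}$. This proves \eqref{pairs}.

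\smallskip
\emph{Step 4: the partition.} Let $E^\pm$ be as in Lemma \ref{twofactors}, let $E^0$ consist of the other edges of $s$, and let $\mathcal F$ be the set of all edges of $t$. We partition the edges of the new family into $E^+\boxtimes\mathcal F$, $E^-\boxtimes\mathcal F$ and $E^0\boxtimes\mathcal F$.

By (a), the complement of $E^+\boxtimes\mathcal F$ has at most $2\delta|\cC|$ edges at each tail. Since $\ind(E^+)\le1$, two colliding edges of $E^+\boxtimes\mathcal F$ project to the same edge of $s$. So $\Col(E^+\boxtimes\mathcal F)$ is entrywise at most $q^{0.01}\,1\otimes[t]^*[t]$, whose norm is $o(N)$ by \eqref{two-norm}. The reversal of $E^-\boxtimes\mathcal F$ is handled in the same way.

Finally, split $E^0\boxtimes\mathcal F$ according to pairs of classes, and fix an integer $L$. The $O(\log^2q)$ pairs of opposite directions contribute $o(\sqrt N)$ to its norm, by \eqref{pairs}. Both $\outd(E^0)$ and $\ind(E^0)$ are at most $\delta|I|$. So for a pair with the same direction and $j,l\le L$, the exchanged forms of \eqref{CS} bound the squared norm by $CN2^{1.01L}(2\delta+q^{-0.48})$. Using \eqref{pairs} for the remaining pairs, we obtain
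\[
N^{-1/2}\|[E^0\boxtimes\mathcal F]\|_2\le C\sum_{\max(j,l)>L}2^{-0.2\max(j,l)}+C(L+1)^22^L\sqrt\delta+o(1).
\]
The constant $C$ does not depend on $\delta$. Choosing first $L$, then $\delta$, then $m$ makes the family $\ee$-free and $(U,V,\ee)$-contracting.
\end{proof}

\subsection{Proving strict comparison for $C^*_r(\Gamma,\sigma)$}\label{selfless}

Both main theorems follow from the next criterion.

\begin{thm}\label{criterion}
Let $\Gamma$ be a nontrivial countable group. Suppose that for every nonempty finite set $F\subset\Gamma\setminus\{e\}$ there are a compact $\Gamma$-space $X$, a subgroup $\Lambda\le\Gamma$ and a surjection $\phi:\Lambda\to G\times H_1\times H_2$ such that
\begin{enumerate}
\item some point of $X$ is moved by every element of $F$;
\item $\Lambda$ acts on $X$ through $G$, and $X$ is a $G$-boundary;
\item $H_1$ and $H_2$ are nonamenable.
\end{enumerate}
Then $A=C^*_r(\Gamma,\sigma)$ is selfless for every $2$-cocycle $\sigma$.
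\end{thm}

\begin{proof}
Fix $F$, the corresponding data, and $0<\ee<1$. By (1), there is a nonempty open set $W\subset X$ with $aW\cap W=\emptyset$ for all $a\in F$. Fix $z_0\in X$. As $X$ has no isolated points, there are disjoint nonempty open sets $U,V\subset W$ which miss the finite set $(F\cup\{e\})z_0$. For $Y\subset X$, let $P_Y$ be the projection of $\ell^2\Gamma$ onto $\ell^2\{x:xz_0\in Y\}$. Then $\lambda_\sigma(g)P_Y\lambda_\sigma(g)^*=P_{gY}$.

Let $(t_i)_{i\in I}$ be given by Theorem \ref{core}, with partition $E^+,E^-,E^0$, and choose lifts $\tilde t_i\in\Lambda$. Using coset representatives, extend $\phi$ to a map on $\Gamma$ with $\phi(gx)=\phi(g)\phi(x)$ for $g\in\Lambda$ and $x\in\Gamma$. For a set $E$ of edges, put
\[
T_E=|I|^{-1/2}\sum_i\lambda_\sigma(\tilde t_i)Q_i,
\]
where $Q_i$ is the projection onto $\ell^2\{x:(i,\phi(x))\in E\}$. Decompose $\ell^2\Gamma$ along the fibers of $\phi$. If the blocks of an operator are bounded in norm by the entries of a nonnegative matrix, then the operator is bounded by the norm of that matrix. Thus $\|T_{E^0}\|\le\sqrt\ee$.

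Put $T=T_{E^+}$ and expand $T^*P_YT$ as a sum over pairs of labels. The blocks of the terms with distinct labels are dominated by $|I|^{-1}\Col(E^+)$, so their sum has norm at most $\ee$. The terms with equal labels form a diagonal operator. Its entry at $x$ is the proportion of labels $i$ such that $(i,\phi(x))\in E^+$ and $\tilde t_ixz_0\in Y$. Taking $Y=X$ and $Y=X\setminus U$ gives
\[
\|T^*T-1\|\le2\ee,\qquad\|(1-P_U)T\|^2\le2\ee.
\]
The same argument for the inverse family gives these estimates for $S=(T_{E^-})^*$, with $V$ in place of $U$.

Now set $y=|I|^{-1/2}\sum_i\lambda_\sigma(\tilde t_i)=T+S^*+T_{E^0}\in A$ and $R=(P_UT+P_VS)/\sqrt2$. With absolute implied constants,
\[
R^*R=1+O(\sqrt\ee),\qquad R+R^*=(y+y^*)/\sqrt2+O(\sqrt\ee).
\]
By the choice of $U$ and $V$, we also have $R^*\lambda_\sigma(a)R=0$ for $a\in F$, and $R^*\delta_a=0$ for $a\in F\cup\{e\}$.

Let $F$ increase to $\Gamma\setminus\{e\}$ and $\ee$ tend to $0$ along a sequence, and fix a free ultrafilter $\cU$. Let $\omega$ be the state on $\bB(\ell^2\Gamma)^\cU$ induced by $\delta_e$. We obtain $R\in\bB(\ell^2\Gamma)^\cU$ such that
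\[
R^*aR=\tau(a)1,\qquad\omega(aRR^*a^*)=0\quad(a\in A),\qquad R+R^*\in A^\cU.
\]

We conclude as in \cite{Oz}. The universal $C^*$-algebra generated by $A$ and an element $\ell$ with $\ell^*a\ell=\tau(a)1$ is the reduced free product of $(A,\tau)$ with the Toeplitz algebra $C^*(\ell)$ in its vacuum state; see \cite[Section 4.6]{BO} and \cite[Section 5]{Oz}. So there is a $*$-homomorphism $\theta$ on this free product which is the diagonal embedding on $A$ and sends $\ell$ to $R$. The free product is densely spanned by $A$ together with words which begin with some $a\ell$ or end with some $\ell^*a$, and on which the free product state vanishes. Since $\omega\circ\theta$ also vanishes on these words, $\theta$ preserves the states. It maps the reduced free product $A*C^*(1,\ell+\ell^*)$ into $A^\cU$. The state on this subalgebra is a faithful trace, so $\theta$ is injective on it. Hence $A$ is selfless.
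\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Given a nonempty $F$, let $\Gamma$ act on $X=\partial_FG$ through $\pi$. As $G$ acts freely, every element of $F$ moves every point. Take $H'\le H$ surjecting onto a product $H_1\times H_2$ of nonamenable groups, and let $\Lambda$ be the preimage of $G\times H'$. Then Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $F=\{a_1,\dots,a_r\}\subset\Gamma\setminus\{e\}$.

(1) Choose $n$ so that every element of $F$ is nontrivial in $G=G_1\times\dots\times G_n$, which is $C^*$-simple. The group $H=G_{n+1}\times G_{n+2}$ is wide, and $\Gamma$ surjects onto $G\times H$ by density. Apply Theorem \ref{mainA}.

(2) Choose distinct normal subgroups $M_1,\dots,M_{r+2}$ such that each $G_i=\Gamma/M_i$ is nonamenable and just infinite, and $a_i\notin M_i$ for $i\le r$. None of them contains another, so the image of $M_j$ in $G_i$ has finite index for $j\ne i$. The commutator of two finite index normal subgroups of $G_i$ is nontrivial, since $G_i$ is not virtually abelian, and so it has finite index. Taking iterated commutators, we see that the image $N_i$ of $\bigcap_{j\ne i}M_j$ in $G_i$ has finite index. The subgroup $\Lambda$ generated by these intersections surjects onto $N_1\times\dots\times N_{r+2}$.

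Each $G_i$ has trivial amenable radical, so for $i\le r$ the element $a_i$ moves some $z_i\in\partial_FG_i$. The space $X=\prod_{i\le r}\partial_FG_i$ is a boundary for $G=N_1\times\dots\times N_r$, and every element of $F$ moves $(z_1,\dots,z_r)$. Apply Theorem \ref{criterion} with $H_1=N_{r+1}$ and $H_2=N_{r+2}$.

(3) Let $\Phi$ be the relatively free group, with basis $x_1,x_2,\dots$. Choose $n$ so that $F$ lies in the image of $\langle x_1,\dots,x_n\rangle$. The countable group $\Gamma^{r+2}$ belongs to the variety. So there is a surjection $\Phi\to\Gamma^{r+2}$ which sends $x_1,\dots,x_n$ to their diagonal images. Since $\Gamma^{r+2}$ has trivial amenable radical, it factors through a surjection $\phi:\Gamma\to\Gamma^{r+2}$, and $\phi(a_i)=(a_i,\dots,a_i)$. Each $a_i$ moves some point of $\partial_F\Gamma$. Apply Theorem \ref{criterion} with $\Lambda=\Gamma$, $G=\Gamma^r$, $H_1=H_2=\Gamma$ and $X=(\partial_F\Gamma)^r$.
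\end{proof}

\subsection{On acylindrically hyperbolic groups}

\begin{prop}\label{AH}
Every finitely generated acylindrically hyperbolic group $\Gamma$ with trivial finite radical satisfies the hypothesis of Theorem \ref{mainA}.
\end{prop}

\begin{proof}
Every countable group embeds in a quotient of $\Gamma$ \cite{DGO}. Choose a finitely generated group $Q$ which does not embed in $\Gamma$, and a quotient $H=\Gamma/S$ containing $Q\times\bF_2$. Then $H$ is wide and $S$ is nontrivial, hence infinite.

Fix a non-elementary acylindrical action of $\Gamma$ on a hyperbolic Cayley graph. The infinite normal subgroup $S$ acts non-elementarily \cite{Os}. The maximal finite subgroup normalized by $S$ is normal in $\Gamma$, and so it is trivial. Thus $S$ is suitable in the sense of \cite{Hu}. By \cite[Theorem 1.5]{Hu}, for any finite sets $F,F'\subset\Gamma$ there is a surjection $\pi$ onto an acylindrically hyperbolic group $G$ which is injective on $F\cup\{e\}$, such that $\pi(F')\subset\pi(S)$ and $\pi(S)$ is suitable. Take $F'$ to generate $\Gamma$. Then $\pi(S)=G$, so $\Gamma$ surjects onto $G\times H$. Suitability shows that $G$ has trivial finite radical, and hence $G$ is $C^*$-simple \cite[Theorem 2.35]{DGO}.
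\end{proof}

\appendix

\section{Lossless expansion in nonamenable groups}\label{app}

The important point in the next statement is that the number $k$ of colors stays fixed while the families grow.

\begin{prop}\label{chain}
Let $H$ be a nonamenable group, $3/2\le p<2$, and $\eta>0$. There is an integer $k$ with the following property. For all large $m$, there are a family $(t_i)_{i\in I}$ in $H$ with $\log_2|I|=m^2+O(m)$, and maps $\chi^\pm:I\to\{1,\dots,k\}$, such that for both signs and all $f\in\ell^p(H)$,
\[
\sum_{c=1}^k\Big\|\sum_{\chi^\pm(i)=c}\lambda(t_i^{\pm1})f\Big\|_p^p\le(1+\eta)^p|I|\,\|f\|_p^p.
\]
\end{prop}

\begin{proof}
The family will be indexed by the paths through a layered graph whose vertices carry group elements.

Put $\beta=1/p-1/p'\in(0,1)$, and fix an integer $r$ with $r\beta\ge6$. By Kesten's theorem, interpolation and passage to a convolution power, there is a finitely supported symmetric probability measure $\mu$ on $H$ with $\|\lambda(\mu)\|_p,\|\lambda(\mu)\|_3\le2^{-2r}$. Put $\kappa=\log_2|\supp\mu|$, and fix an integer $M\ge6(r+1)(\kappa+1)$. Constants $C$ below depend only on these data. The integer $j_0$ will be large in terms of them and of $\eta$.

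For $m>j_0$, take disjoint sets $V_0,\dots,V_L$, called layers, whose levels $j(0),\dots,j(L)$ are
\[
j_0,\ j_0+1,\ \dots,\ m-1,\ m,\ m-1,\ \dots,\ j_0.
\]
Put $D_s=2^{j(s)}$, and let $|V_s|=D_s^M$. We write $D$ for $D_s$ when the layer is clear. Let $k=|V_0|=|V_L|$.

\smallskip
\emph{Step 1: the graphs.} Join consecutive layers of levels $j$ and $j+1$ by a biregular multigraph, with degree $2^j$ on the larger layer and $2^{j+M}$ on the smaller one. Write $V,V'$ for these layers, in either order, and $d,d'$ for their degrees. We can arrange that
\begin{equation}\label{expansion}
\text{every $Y\subset V$ with $|Y|\le D^{-4}|V|$ has at least $(d-3)|Y|$ neighbors in $V'$.}
\end{equation}
This is the usual counting argument, compare \cite{HLW}. Match the half-edges at random, and expose those of a set $Y$ of size $a\le D^{-4}|V|$ one at a time. Each hits a previously reached vertex with conditional probability at most $CDa/|V|$. So the probability that some set of size $a$ has at least $3a$ repetitions is at most
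\[
\binom{|V|}{a}\binom{da}{3a}\Big(\frac{CDa}{|V|}\Big)^{3a}\le\Big(\frac{CD^6a^2}{|V|^2}\Big)^a\le(CD^{-2})^a.
\]
The sum over $a$ and over both orders is less than one for large $j_0$. By \eqref{expansion} for singletons, edges have multiplicity at most $4$.

Let $\mathsf A$ be the adjacency matrix from $V$ to $V'$. We claim that, for $g\ge0$ on $V$,
\begin{equation}\label{rip}
\|\mathsf Ag\|_p\le(1+CD^{-\beta})d^{1/p}\|g\|_p+CD^5|V|^{-1/p'}\|g\|_1.
\end{equation}
We adapt the ordering argument of \cite{BGIKS}. List the vertices $v_1,v_2,\dots$ of $V$ so that $g$ is nonincreasing, and put $a_0=D^{-4}|V|$. After $v_{a_0}$ we have $g\le\|g\|_1/a_0$, and this part of $g$ contributes at most the last term of \eqref{rip}. List the edges at $v_1,\dots,v_{a_0}$ in order, and call an edge old if its endpoint in $V'$ has occurred before. The edges which are not old have distinct endpoints, so they contribute a vector of norm at most $d^{1/p}\|g\|_p$. By \eqref{expansion}, at most $3a$ old edges start in $\{v_1,\dots,v_a\}$, for each $a\le a_0$. Summation by parts shows that the sum of $g^p$ over the starting points of old edges, with multiplicity, is at most $3\|g\|_p^p$. By H\"older's inequality, the old edges contribute a vector of norm at most $3(d')^{1/p'}\|g\|_p\le CD^{-\beta}d^{1/p}\|g\|_p$. This proves \eqref{rip}.

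\smallskip
\emph{Step 2: the labels.} Give each $v\in V_s$ an independent random label $\theta(v)\in H$ with law $\mu^{*j(s)}$. This law has at most $D^\kappa$ atoms, and norm at most $D^{-2r}$ on $\ell^p$ and on $\ell^3$. A path will always mean a sequence of consecutive edges moving forward one layer at a time. If a path $\pi$ has vertices $v_{s'},\dots,v_s$, put $t_\pi=\theta(v_s)\cdots\theta(v_{s'})$.

A \emph{window} is a pair $(s',s)$ with $s'\le s\le s'+r$. For $v\in V_{s'}$, let $\nu_v$ be the distribution of $(t_{\pi_1},t_{\pi_2},t_{\pi_3})$, where the $\pi_i$ are independent uniform paths from $v$ to $V_s$. Let $\nu$ be the average of the $\nu_v$. These measures depend on the labels, but are supported in a fixed set of size at most $CD^{3(r+1)\kappa}$. Two of them, $\nu_v$ and $\nu_w$, are independent unless a path from $v$ meets a path from $w$ within the window. For a given $v$ this happens for at most $CD^{2r}$ vertices $w$. So each coordinate of $\nu$ has variance at most $CD^{2r-M}$, and
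\[
\bE\|\nu-\bE\nu\|_1\le CD^{3(r+1)\kappa+r-M/2}\le CD^{-2r-1}.
\]
There are boundedly many windows at each level. By Markov's inequality and a union bound, for large $j_0$ we can fix the labels so that
\begin{equation}\label{lln}
\|\nu-\bE\nu\|_1\le D^{-2r}\quad\text{for every window.}
\end{equation}
At the same time we arrange \eqref{lln} for the reversed graph with the inverse labels.

Let $I$ be the set of paths from $V_0$ to $V_L$, so that $\log_2|I|=m^2+O(m)$. Our family is $(t_\pi)_{\pi\in I}$. The colors $\chi^-(\pi)$ and $\chi^+(\pi)$ are the first and last vertices of $\pi$. By symmetry, it suffices to treat the sign $+$ and $f\ge0$.

\smallskip
\emph{Step 3: the mass does not concentrate.} For $v\in V_s$, put $f_s(v,\cdot)=\sum_\pi\lambda(t_\pi)f$, where $\pi$ runs over the paths from $V_0$ to $v$. Let $F_s=\sum_{v\in V_s}f_s(v,\cdot)$, and let $q_s$ be the number of paths from $V_0$ to $V_s$. Define
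\[
u_s=q_s^{-1/p}\|f_s\|_p,\qquad w_s=q_s^{-1/p}|V_s|^{-1/p'}\|F_s\|_p.
\]
Then $u_0=\|f\|_p$, and we must show that $u_L\le(1+\eta)u_0$. We claim that
\begin{equation}\label{spread}
w_s\le CD_s^{-6}\max_{s'\le s}u_{s'}.
\end{equation}

If $s<r$, use the window $(0,s)$. We have $F_s=q_s\lambda(\nu^{(1)})f$, where $\nu^{(1)}$ is the first marginal of $\nu$. Its expectation is a convolution of the laws of the labels. So \eqref{lln} gives $\|F_s\|_p\le CD^{-2r}q_s\|f\|_p$. As $q_s\le CD^r|V_s|$ and $r\ge6$, the claim follows.

If $s\ge r$, use the window $(s',s)$ with $s'=s-r$. Let $n$ be the number of paths from a vertex of $V_{s'}$ to $V_s$, so that $C^{-1}D^r\le n\le CD^r$. For a function $g$ on $H$, define
\[
\Phi g(v,x)=\sum_{\pi\text{ from $v$ to }V_s}g(t_\pi x)\qquad(v\in V_{s'},\ x\in H).
\]
Suppose $g\ge0$ and $\|g\|_3=1$. Then $\|\Phi g\|_3^3=|V_{s'}|n^3\int B\,d\nu$, where
\[
B(a,b,c)=\sum_xg(ax)g(bx)g(cx)\in[0,1].
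\]
Three random paths from $v$ have the same vertices with probability at most $(4^r/n)^2$. If they do not, one of them contains a vertex lying on neither of the others. Averaging over the label of this vertex and applying H\"older's inequality bounds the expected value of $B$ by $CD^{-2r}$. Together with \eqref{lln}, this gives $\int B\,d\nu\le Cn^{-2}$. So $\|\Phi\|_3^3\le C|V_{s'}|n$. Clearly $\|\Phi\|_1=|V_{s'}|n$. As $p'\le3$, interpolation gives $\|\Phi\|_{p'}\le C(|V_{s'}|n)^{1/p'}$.

Now $F_s=\Phi^*h$, where $h(v,\cdot)=\lambda(\theta(v))^{-1}f_{s'}(v,\cdot)$ has the same norm as $f_{s'}$. Since $q_s=nq_{s'}$ and $|V_{s'}|\le C|V_s|$, we get
\[
w_s\le Cn^{1/p'-1/p}u_{s'}\le CD^{-r\beta}u_{s'}.
\]
This proves \eqref{spread}.

\smallskip
\emph{Step 4: conclusion.} The function $f_{s+1}$ is obtained from $f_s$ by applying $\mathsf A$ in the first variable and then translating each $f_{s+1}(v,\cdot)$ by $\theta(v)$. The translations preserve the norm. Apply \eqref{rip} to $f_s(\cdot,x)$ for each $x\in H$, and use Minkowski's inequality and \eqref{spread}. This yields
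\[
u_{s+1}\le(1+CD_s^{-\beta})u_s+CD_s^5w_s\le(1+CD_s^{-\beta})\max_{s'\le s}u_{s'}.
\]
Each level occurs at most twice. Therefore
\[
u_L\le u_0\prod_{j\ge j_0}(1+C2^{-\beta j})^2,
\]
which is at most $(1+\eta)u_0$ for large $j_0$, independently of $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKEP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. 242 (2025), 639--657.

\bibitem{Ar} R. Arimoto, \emph{$C^*$-selflessness of groups of homeomorphisms}, arXiv:2609.29399.

\bibitem{AF} G. Arzhantseva and M. Finn-Sell, \emph{Lacunary hyperbolic groups with fast injectivity radius growth and enough loxodromic elements are selfless}, arXiv:2606.20456.

\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss, \emph{Combining geometry and combinatorics: a unified approach to sparse signal recovery}, Proc. 46th Allerton Conference, 2008.

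\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017), 35--71.

\bibitem{BO} N. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan and A. Wigderson, \emph{Randomness conductors and constant-degree lossless expanders}, Proc. STOC 2002.

\bibitem{Ca} A. Cascioli, \emph{$C^*$-selflessness for free Burnside groups}, arXiv:2611.17285.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{FKOP} F. Flores, M. Klisse, M. \'O Cobhthaigh and M. Pagliero, \emph{Pureness and stable rank one for reduced twisted group $C^*$-algebras of certain group extensions}, arXiv:2601.19758.

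\bibitem{Fu} A. Furman, \emph{On minimal strongly proximal actions of locally compact groups}, Israel J. Math. 136 (2003), 173--187.

\bibitem{GJKPR} D. Gao, M. Junge, S. Kunnawalkam Elayavalli, G. Patchell and L. Robert, \emph{Selfless $C^*$-correspondences, operator valued $C^*$-probability spaces and completely positive maps}, arXiv:2607.20361.

\bibitem{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.

\bibitem{Ha} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, in: Operator algebras and applications, Abel Symp. 12, Springer, 2016.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{Hu} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. 10 (2016), 1077--1119.

\bibitem{JMRW} F. G. Jeronimo, T. Mittal, S. Roy and A. Wigderson, \emph{Almost Ramanujan expanders from arbitrary expanders via operator amplification}, arXiv:2209.07024.

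\bibitem{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017), 247--267.

\bibitem{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Oz} N. Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem{RTV} S. Raum, H. Thiel and E. Vilalta, \emph{Strict comparison for twisted group $C^*$-algebras}, arXiv:2505.18569.

\bibitem{RVW} O. Reingold, S. Vadhan and A. Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. 155 (2002), 157--187.

\bibitem{Ro1} L. Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. 478 (2025).

\bibitem{Ro2} L. Robert, \emph{Strict comparison and selflessness}, arXiv:2609.15776.

\bibitem{STW} C. Schafhauser, A. Tikuisis and S. White, \emph{Nuclear $C^*$-algebras: 99 problems}, preprint, 2025.

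\bibitem{TS} A. Ta-Shma, \emph{Explicit, almost optimal, epsilon-balanced codes}, Proc. STOC 2017.

\bibitem{Vi} I. Vigdorovich, \emph{Selfless reduced $C^*$-algebras of linear groups}, arXiv:2602.10616.

\end{thebibliography}

\end{document}
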